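\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\addtokomafont{disposition}{\rmfamily}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

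\begin{document}
\title{A gap theorem for every degree\\in the $q$-Johnson scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cameron-Liebler line classes are the Boolean functions of degree at most $1$ on the lines of $\PG(3,q)$.
A long series of non-existence results has recently led to a \emph{gap theorem}: such a class is trivial unless it contains a fixed positive proportion of all lines.

In this article, we prove a gap theorem for every degree $t$, uniformly in the field.
For $n\geq Ct^6$, $t\leq k\leq n/2$ and every $q$, a set of $k$-subspaces of $\F_q^n$ which has degree at most $t$ and at most one eighth of the size of a $(t-1)$-pencil is a disjoint union of basic sets of degree $t$.
The size bound is optimal up to the factor~$8$.
Moreover, for all parameters with $q\geq2$ we determine the smallest non-empty sets of degree at most $t$, which answers a question of Kiermaier, Mannaert and Wassermann in the $q$-analog case.
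\end{abstract}

\section{Introduction}
The study of collineation groups with as many orbits on lines as on points led Cameron and Liebler \cite{CL} to those sets of lines of $\PG(3,q)$ whose characteristic function is a linear combination of point-pencils.
Such a set consists of $x(q^2+q+1)$ lines, with $0\leq x\leq q^2+1$.
Up to complements, the trivial examples are the empty set, a point-pencil, the lines of a plane, and the disjoint union of the last two.
Non-trivial examples exist \cite{BD,FMRXZ}, but all known ones are large.
Much of the subsequent work has been devoted to proving that they have to be.

\subsection{Degree one}
Metsch \cite{Metsch} showed that the parameter $x$ of a non-trivial class is at least of order $q^{4/3}$, and suggested that the true order is $q^2$.
This was recently confirmed by Xiang, Yan and Zou \cite{XYZ}, who proved $x>\frac{19}{100}(q+1)^2$.
For sets of $k$-subspaces of $\F_q^n$, non-existence and classification results are found in \cite{BDD,FI19,Ihringer}.

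\subsection{Higher degree}
Replacing points by $t$-subspaces gives the sets of \emph{degree} at most $t$, also known as $t$-antidesigns.
The case $t=2$ was explored in \cite{DDIM}, and the general theory was developed by Kiermaier, Mannaert and Wassermann \cite{KMW}.
The role of the trivial examples is now played by the \emph{basic sets}
\[
	\cF(I,J)=\{K \mid I\leq K\leq J,\ \dim K=k\}
\]
of \emph{order} $\dim I+\codim J=t$.

\paragraph{The minimum size.}
In \cite[Sec.~4]{KMW}, the authors ask for the possible sizes of sets of degree $t$, and in particular for the minimum size $m_q(n,k,t)$ of a non-empty set of degree at most $t$.
They determine it under a divisibility assumption on $n$, $k$ and $t$.
For $q=1$, the pencils need not be the smallest examples \cite{KMW,KMW2}.

\paragraph{A fixed field.}
Filmus and Ihringer \cite{FI26} have shown that for $n\geq 2k$ and $k\geq k_0(q,t)$, every set of degree $t$ is a sparse integer combination of basic sets.
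In this range they also classify the smallest sets, and they note that the coefficients are $0$ or $1$ up to almost the size of a $(t-1)$-pencil \cite[Th.~1.8, Rem.~1.9]{FI26}.
Their threshold $k_0(q,t)$ comes from the density Hales--Jewett theorem and depends on $q$.
So these results do not reach the usual setting of finite geometry, where the dimensions are fixed and $q$ is arbitrary.
To the best of our knowledge, no gap theorem for $t\geq2$ has been available in that setting.

\subsection{Results}
Throughout, $q\geq2$ is a prime power and $V$ is an $n$-dimensional $\F_q$-vector space.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $1\leq t\leq k\leq\frac n2$ and $n\geq Ct^6$.
If $\cF\subseteq\qb Vk$ has degree at most $t$ and
\begin{equation}\label{eq:small}
	\#\cF\leq\frac18\qb{n-t+1}{k-t+1},
\end{equation}
then $\cF$ is a disjoint union of basic sets of order $t$.
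\end{theorem}

Conversely, every such union has degree at most $t$.
For each $t$, only finitely many pairs $(n,k)$ are excluded, and they do not depend on $q$.
The statement becomes false if $\frac18$ is replaced by $1$, see Example~\ref{ex:sharp}.
For the minimum size, no pair has to be excluded.

\begin{theorem}\label{thm:min}
Let $1\leq t\leq k\leq\frac n2$.
Then $m_q(n,k,t)=\qb{n-t}{k-t}$.
The sets attaining the minimum are the $t$-pencils and, if $n=2k$, the dual $t$-pencils.
\end{theorem}

The case $k>\frac n2$ of both theorems follows by dualization.
We make no claim about large sets.
In particular, we do not decide whether non-trivial sets of degree $1$ exist for $n\geq5$ and $2\leq k\leq n-2$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the known results we need.
Section~\ref{sec:flags} contains our main tool, Lemma~\ref{lem:local}: if a function of degree at most $t$ is sparse around a basic set of order $s$, then it has degree at most $t-s$ on almost all small subquotients of that set.
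Theorem~\ref{thm:min} is proved in Section~\ref{sec:min}.
In Section~\ref{sec:one}, we carry an argument of \cite{XYZ} over to arbitrary dimension.
Theorem~\ref{thm:main} is proved for large $k$ in Section~\ref{sec:large} and for small $k$ in Section~\ref{sec:smallk}.
We close with a consequence and two examples in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Subspaces and basic sets}
We write $[x]=\frac{q^x-1}{q-1}$, $\qb nk$ for the Gaussian binomial coefficient and $\qb Vk$ for the set of $k$-subspaces of $V$.
We will use the standard estimates
\[
	q^{xy}\leq\qb{x+y}{x}\leq4q^{xy}
	\qquad\text{and}\qquad
	\frac{[x]}{[y]}\leq q^{x-y}\quad\text{for }x\leq y.
\]
The M\"obius function of the subspace lattice takes the value $(-1)^uq^{\binom u2}$ on intervals of length $u$.
Over all subspaces of an $x$-dimensional space, its absolute values add up to
\begin{equation}\label{eq:moebius}
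	\prod_{u=0}^{x-1}(1+q^u)\leq q^{x^2}.
\end{equation}
This also bounds the number of these subspaces.

A basic set $\cF(I,J)$ is always given by subspaces $I\leq J$ with $\dim I\leq k\leq\dim J$.
With $i=\dim I$ and $j=\codim J$, it has order $i+j$ and size $\qb{n-i-j}{k-i}$.
For $J=V$ it is an \emph{$i$-pencil}, and for $I=0$ it is a \emph{dual $j$-pencil}.
We call $(a,b)=(k-\dim I,\ \dim J-k)$ its \emph{shape}.
Via $K\mapsto K/I$, it is identified with the set of $a$-subspaces of the $(a+b)$-dimensional space $J/I$.
The degree of a function on $\cF(I,J)$ refers to this identification.
A basic set inside $\cF(I,J)$ is a basic set of $V$, and the orders add up.

Random choices are uniform.
The \emph{density} of $\cF$ on a non-empty set $\cB$ is $\#(\cF\cap\cB)/\#\cB$.
We fix a non-trivial additive character $\psi$ of $\F_q$.

\subsection{The degree}
For $0\leq t\leq\min(k,n-k)$, a function $\qb Vk\to\R$ has \emph{degree at most $t$} if it is a linear combination of characteristic functions of $t$-pencils.
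These functions form a chain of $\GL(V)$-invariant spaces, which starts with the constants and ends with the space of all functions.
The degree of a set $\cF$ is the degree of its characteristic function $\chi_\cF$.

\begin{fact}[{\cite[Sec.~5 and~6]{KMW}}]\label{fact:degree}
\leavevmode
\begin{enumerate}[(a)]
	\item\label{fact:dual} The functions of degree at most $t$ are also spanned by the dual $t$-pencils.
	\item\label{fact:res} Restriction to a basic set does not increase the degree.
	\item\label{fact:ext} Let $g$ be a non-zero function on a basic set of order $s$.
	Its extension by zero to $\qb Vk$ has degree $\min(\deg g+s,\,k,\,n-k)$.
	In particular, the basic set itself has degree $\min(s,k,n-k)$.
\end{enumerate}
\end{fact}

Part~\ref{fact:ext} is the $s$-fold application of the two theorems on the change of the ambient space in \cite[Sec.~6]{KMW}.

\subsection{Densities on basic sets}
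\begin{lemma}\label{lem:variance}
Let $h:\qb Vk\to\R$.
The mean of $h$ on a random basic set of shape $(a,b)$ has expectation $\E h$ and variance at most $(q^{-a}+q^{-b})\Var h$.
For $a=k$, the term $q^{-a}$ may be omitted.
\end{lemma}

\begin{proof}
For $0<m<n$, the Grassmann graph on the $m$-subspaces has valency $q[m][n-m]$ and second largest eigenvalue $q^2[m-1][n-m-1]-1$, see \cite[Th.~9.3.3]{BCN}.
Therefore, passing from a function on the $m$-subspaces to its means inside the $(m+1)$-subspaces multiplies the variance by at most
\[
	\frac{q[m][n-m-1]}{[m+1][n-m]}<\frac1q.
\]
So the mean of $h$ inside a random $(k+b)$-subspace $J$ has variance at most $q^{-b}\Var h$.
Now apply the dual statement inside $J$, and use the law of total variance.
\end{proof}

We need the hypercontractive inequality for global functions of Ellis, Kindler and Lifshitz \cite{ElKL}, in the form given by Evra, Kindler and Lifshitz \cite{EvKL}.

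\begin{fact}\label{fact:hyper}
There is an absolute constant $c_0$ with the following property.
Let $U$ and $W$ be finite $\F_q$-vector spaces, and let $g:\Hom(U,W)\to\R$ be a linear combination of characters $M\mapsto\psi(\tr(XM))$ with $X\in\Hom(W,U)$ of rank at most $t$.
Assume that $g^2$ has mean at most $\varepsilon$ on each coset of each subgroup
\[
	\{M\mid U_1\leq\ker M,\ \im M\leq W_1\}
	\qquad\text{with }\dim U_1+\codim W_1\leq t.
\]
Then $\E g^4\leq q^{c_0t^2}\varepsilon\,\E g^2$.
\end{fact}

\begin{corollary}\label{cor:dense}
There is an absolute positive integer $c$ such that for $1\leq t\leq\min(k,n-k)$, every non-empty set $\cF$ of degree at most $t$ has density at least $q^{-ct^2}$ on some basic set of order at most $t$.
\end{corollary}

\begin{proof}
Choose $U\in\cF$ and a complement $W$ of $U$, and let $g(M)$ be the value of $\chi_\cF$ at the graph of $M\in\Hom(U,W)$.
The condition that the graph contains a given $t$-subspace is either never met, or it prescribes $M$ on a $t$-subspace of $U$.
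Hence $g$ has the form required in Fact~\ref{fact:hyper}.

Since $\E g^4=\E g^2>0$, the mean of $g$ is at least $q^{-c_0t^2}$ on one of the cosets, say the coset of $M_0$ belonging to $(U_1,W_1)$.
Let $I$ be the graph of $M_0|_{U_1}$, and let $J$ be the sum of $W_1$ and the graph of $M_0$.
Then $\cF(I,J)$ has order at most $t$, and the graphs of the maps in the coset make up at least one quarter of it.
So any integer $c\geq c_0+2$ will do.
\end{proof}

\section{Averaging around a basic set}\label{sec:flags}
In this section, $\cF(I,J)$ is a basic set with $i=\dim I$, $j=\codim J$ and order
\[
	r=i+j\leq\min(k,n-k).
\]
Let $G(I,J)$ be the group of all elements of $\GL(V)$ which stabilize $J$ and act trivially on $I$ and on $V/J$.
It induces the full group $\GL(J/I)$ on $J/I$.

A \emph{position} is a pair $(A,B)$ with $A\leq I$ and $J\leq B$.
Its order is $\dim A+\codim B$.
The position of a $k$-subspace $K$ is $(K\cap I,K+J)$.
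By our assumption on $r$, every position occurs.

\begin{lemma}\label{lem:orbits}
The $k$-subspaces of a given position $(A,B)$ form an orbit of $G(I,J)$.
This orbit is contained in $\cF(A,B)$ and has density at least $1-q^{r-(n-k)}-q^{r-k}$ on it.
For $J=V$, the last term may be omitted.
\end{lemma}

\begin{proof}
Fix a complement $R$ of $B$.
A subspace $K$ of position $(A,B)$ can be written as $A\oplus K_1\oplus K_2$ with $K\cap J=A\oplus K_1$.
Then $B=J\oplus K_2$, and $J=I\oplus K_1\oplus L$ for some $L$.
Given a second such subspace $K'$, map $K_1\to K_1'$ and $L\to L'$ by any isomorphisms, map $K_2\to K_2'$ by the isomorphism inducing the identity on $B/J$, and fix $I$ and $R$ pointwise.
This element of $G(I,J)$ maps $K$ to $K'$.

Let $K\in\cF(A,B)$ be random.
Each of the at most $q^i$ points of $I/A$ lies in $K/A$ with probability at most $q^{j-(n-k)}$.
So $K\cap I\neq A$ has probability at most $q^{r-(n-k)}$.
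Dually, $K+J\neq B$ has probability at most $q^{r-k}$, and it is impossible for $J=V$.
\end{proof}

For a function $h$, we denote its mean on the orbit of position $(A,B)$ by $\bar h(A,B)$.
Note that $\bar h(I,J)$ is the mean of $h$ on $\cF(I,J)$.
The following lemma uses M\"obius inversion over pairs of subspaces, which is also the source of the coefficients in \cite{FI26}.

\begin{lemma}\label{lem:average}
Let $h:\qb Vk\to\R$ have degree at most $t$.
\begin{enumerate}[(a)]
	\item\label{lem:average:a} The average of $h$ under $G(I,J)$ is a linear combination of the functions $\chi_{\cF(A,B)}$, where $(A,B)$ runs through the positions of order at most $t$.
	\item\label{lem:average:b} If $|\bar h(A,B)|\leq\eta$ for all positions of order less than $t$, then
	\[
		\Big|\bar h(I,J)-\sum_{(A,B)\text{ of order }t}\bar h(A,B)\Big|\leq q^{r^2+t^2}\eta.
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
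The average has degree at most $t$ and depends only on the position.
By M\"obius inversion, it equals $\sum\gamma(A,B)\chi_{\cF(A,B)}$, where the coefficients are determined by
\[
	\bar h(A,B)=\sum_{A'\leq A,\ B\leq B'}\gamma(A',B').
\]
Let $(A,B)$ be a position of maximum order $s$ with $\gamma(A,B)\neq0$.
Choose a complement $X$ of $J$ in $B$, and a subspace $Y\geq A+X$ with $Y\cap I=A$ and $Y+I=V$.
The basic set $\cF(X,Y)$ has shape
\[
	(k-j+\codim B,\ \ n-k-i+\dim A),
\]
and both entries are at least $s$.
It meets $\cF(A',B')$ only if $A'\leq A$ and $B\leq B'$.
In that case, the intersection is a basic set inside $\cF(X,Y)$ whose order there is that of $(A',B')$.
By Fact~\ref{fact:degree}\ref{fact:ext}, the restriction of the average to $\cF(X,Y)$ has degree exactly $s$.
Now Fact~\ref{fact:degree}\ref{fact:res} gives $s\leq t$, which is part~\ref{lem:average:a}.

For part~\ref{lem:average:b}, Equation~\eqref{eq:moebius} yields $|\gamma(A,B)|\leq q^{t^2}\eta$ for orders less than $t$, and $|\gamma(A,B)-\bar h(A,B)|\leq q^{t^2}\eta$ for order $t$.
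The number $\bar h(I,J)$ is the sum of all the coefficients, and there are at most $q^{r^2}$ of them.
\end{proof}

The next lemma turns an estimate on densities into an exact statement about degrees.

\begin{lemma}\label{lem:local}
Let $h:\qb Vk\to\R$ have degree at most $t$, where $t\geq r$.
Assume that the support of $h$ has density at most $\varepsilon$ on each orbit of $G(I,J)$ other than $\cF(I,J)$.
Let $a\leq k-i$ and $b\leq n-k-j$ satisfy $a+i>t$ and $b+j>t$.
Then with probability at least
\[
	1-4q^{(a+i)(b+j)}\varepsilon,
\]
the restriction of $h$ to a random basic set of shape $(a,b)$ inside $\cF(I,J)$ has degree at most $t-r$.
\end{lemma}

\begin{proof}
Fix $\cB=\cF(X',Y')$ of shape $(a,b)$ with $I\leq X'\leq Y'\leq J$.
Let $X$ be a complement of $I$ in $X'$, and let $Y$ be the sum of $Y'$ and a complement of $J$ in $V$.
Then $\cB^+=\cF(X,Y)$ has shape $(a+i,b+j)$.
Moreover, $\cB=\cB^+\cap\cF(I,J)$, and $\cB$ has order $r$ inside $\cB^+$.

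Let $g\in G(I,J)$ be random.
Then $g\cB$ is a random basic set of shape $(a,b)$ inside $\cF(I,J)$.
For each $K\in\cB^+\setminus\cB$, the subspace $gK$ is uniformly distributed on an orbit other than $\cF(I,J)$.
Hence, with the stated probability, $h$ vanishes on all of $g\cB^+\setminus g\cB$.

In that case $h|_{g\cB^+}$, which has degree at most $t$, is the extension by zero of $h|_{g\cB}$.
Unless the latter is the zero function, Fact~\ref{fact:degree}\ref{fact:ext} gives
\[
	\min(\deg h|_{g\cB}+r,\ a+i,\ b+j)\leq t.
\]
The claim follows from $a+i>t$ and $b+j>t$.
\end{proof}

\section{The minimum size}\label{sec:min}
Let $1\leq t\leq k\leq\frac n2$.
For $0\leq s\leq t$ and $0\leq i<t$ we define
\[
	\lambda_s=\frac{\qb{n-s}{k-s}}{\qb{n-t}{k-t}}
	\qquad\text{and}\qquad
	\beta_i=\sum_{u=0}^{t-1-i}(-1)^uq^{\binom u2}\qb{k-i}{u}(\lambda_{i+u}-1).
\]
In a $t$-$(n,k,1)_q$ design, $\beta_i$ would count the blocks meeting a given block in a given $i$-subspace, compare \cite{KP}.
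These numbers also underlie the linear programming proof of the Erd\H{o}s--Ko--Rado theorem \cite{FW}.
What we need is that they are positive, whether or not the design exists.

\begin{lemma}\label{lem:positive}
We have $\beta_i>0$ for all $0\leq i<t$.
\end{lemma}

\begin{proof}
The sum is alternating and its first term is positive.
With $s=i+u$, the absolute value of the quotient of the terms $u+1$ and $u$ is
\[
	\frac{q^u[k-s]}{[u+1]}\cdot\frac{\lambda_{s+1}-1}{\lambda_s-1}
	\leq[k-s]\frac{\lambda_{s+1}}{\lambda_s}
	=\frac{[k-s]^2}{[n-s]}<1.
\]
The last step uses $n-s\geq2(k-s)$ and $[2x]=[x](q^x+1)>[x]^2$ for $x\geq1$ and $q\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Fix $K\in\qb Vk$ and consider positions with respect to $\cF(K,V)$.
We claim that every function $h$ of degree at most $t$ satisfies
\begin{equation}\label{eq:steiner}
	\qb{n-t}{k-t}^{-1}\sum_{K'}h(K')=h(K)+\sum_{S\leq K,\ \dim S<t}\beta_{\dim S}\,\bar h(S,V).
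\end{equation}
Both sides are linear in $h$ and invariant under $G(K,V)$.
By Lemma~\ref{lem:average}\ref{lem:average:a}, it is enough to consider the pencil of a subspace $A\leq K$ of dimension $s\leq t$.
Then the left hand side is $\lambda_s$.
By M\"obius inversion in the interval from $A$ to $K$, the right hand side is $1+(\lambda_s-1)$.

Now let $h=\chi_\cF$ and $K\in\cF$.
Equation~\eqref{eq:steiner} and Lemma~\ref{lem:positive} give $\#\cF\geq\qb{n-t}{k-t}$.
In the case of equality, every element of $\cF$ meets $K$ in dimension at least $t$.
As $K\in\cF$ was arbitrary, $\cF$ is then a $t$-intersecting family of size $\qb{n-t}{k-t}$.
For $n\geq2k$, the only such families are the $t$-pencils and, if $n=2k$, the dual $t$-pencils \cite{FW,Tanaka}.
All of these have degree $t$.
\end{proof}

\section{Sets of degree one}\label{sec:one}
For $(n,k)=(4,2)$, Equation~\eqref{eq:pattern} below is the pattern identity of Gavrilyuk and Mogilnykh \cite{GM}.
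The way we use it follows \cite[Lem.~3.1, Prop.~3.2]{XYZ}, and in that dimension \cite{XYZ} reaches a better constant.

\begin{lemma}\label{lem:one}
Let $2\leq k\leq n-2$, and let $\cF\subseteq\qb Vk$ have degree at most $1$ and density $\mu\leq\frac{13}{100}$.
Then $\cF$ is the disjoint union of at most one $1$-pencil and at most one dual $1$-pencil.
\end{lemma}

\begin{proof}
Any two $1$-pencils intersect, and so do any two dual $1$-pencils.
Removing a $1$-pencil or a dual $1$-pencil contained in $\cF$ preserves the assumptions.
So we assume that $\cF$ is non-empty and contains neither, and derive a contradiction.

Let $f=\chi_\cF$ and $\sigma^2=\mu(1-\mu)$.
By Fact~\ref{fact:degree}\ref{fact:dual}, there are weights on the points $P$ and on the hyperplanes $H$ with
\[
	f(K)-\mu=\sum_{P\leq K}a_P=\sum_{H\geq K}b_H
	\qquad\text{and}\qquad\sum_Pa_P=\sum_Hb_H=0.
\]
Define $A(K)=\sum_{P\leq K}a_P^2$ and $B(K)=\sum_{H\geq K}b_H^2$, as well as
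\[
	u=1-\tfrac{[k-1]}{[n-1]},\quad
	u'=1-\tfrac{[k-1]}{[n-2]},\quad
	v=1-\tfrac{[n-k-1]}{[n-1]},\quad
	v'=1-\tfrac{[n-k-1]}{[n-2]}.
\]
Then $0<u'\leq u\leq1$ and $0<v'\leq v\leq1$.
The mean of $f-\mu$ on the pencil of $P$ is $ua_P$, and its mean on the dual pencil of $H$ is $vb_H$.
It follows that
\begin{equation}\label{eq:moments}
	\sigma^2=u\,\E A=v\,\E B,\qquad
	\Cov(f,A)\leq\sigma^2\max_Pa_P,\qquad
	\Cov(f,B)\leq\sigma^2\max_Hb_H.
\end{equation}

Let $\E_H$ denote the mean over the $k$-subspaces of $H$.
Such a subspace contains a given point of $H$ with probability $p=[k]/[n-1]$, and two given points with probability $p(1-u')$.
Using $p\sum_{P\leq H}a_P=vb_H$ and $(1-u')v=pv'$, we get
\[
	\E_H(f-\mu)^2=u'\,\E_HA+p(1-u')\Big(\sum_{P\leq H}a_P\Big)^2=u'\,\E_HA+v'vb_H^2.
\]
Here $(f-\mu)^2=(1-2\mu)f+\mu^2$, and $\E_HB-vb_H^2$ does not depend on $H$.
So the function $u'A+v'B-(1-2\mu)f$ has the same mean on all dual $1$-pencils.
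As it has degree at most $1$, it is a constant $\gamma$.
Taking the mean and using \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:pattern}
	u'A+v'B=(1-2\mu)f+\gamma
	\qquad\text{with}\quad\gamma\leq2\sigma^2-(1-2\mu)\mu=\mu.
\end{equation}

Each point $P$ lies in some $K\notin\cF$.
Evaluating \eqref{eq:pattern} at $K$ gives $u'a_P^2\leq\mu$, and hence $u'a_P\leq\sqrt\mu$.
Dually, $v'b_H\leq\sqrt\mu$.
The covariance of \eqref{eq:pattern} with $f$ now yields $(1-2\mu)\sigma^2\leq2\sqrt\mu\,\sigma^2$.
This is false for $0<\mu\leq\frac{13}{100}$.
\end{proof}

\section{Blocks of large dimension}\label{sec:large}
We start with a structure theorem which makes no assumption on the size.
Let $c$ be the constant of Corollary~\ref{cor:dense}.

\begin{theorem}\label{thm:sparse}
Let $t\geq1$ and $\min(k,n-k)\geq2t+2$.
Let $\cF$ have degree at most $t$, and density at most $\varepsilon=q^{-(2c+14)t^2}$ on every basic set of order less than $t$.
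Then $\cF$ is a disjoint union of basic sets of order $t$.
\end{theorem}

\begin{proof}
Removing a basic set of order $t$ contained in $\cF$ preserves the assumptions.
So it is enough to find one such set, provided that $\cF\neq\emptyset$.

Put $\delta=q^{-ct^2}$, so that $\varepsilon=q^{-14t^2}\delta^2$.
By Corollary~\ref{cor:dense}, $\cF$ has density $\mu\geq\delta$ on a basic set $\cF(I,J)$ of order at most $t$.
As $\delta>\varepsilon$, the order is exactly $t$.
By Lemma~\ref{lem:orbits}, each orbit occurring below makes up at least half of the basic set of its position.

\emph{Step 1: The density $\mu$ is close to $1$.}
Let $d$ be the density of $\cF$ on a random basic set of shape $(t+1,t+1)$ inside $\cF(I,J)$.
On each orbit of $G(I,J)$ other than $\cF(I,J)$, the density of $\cF$ is at most $2\varepsilon$.
By Lemma~\ref{lem:local}, we have $d\in\{0,1\}$ with probability at least $1-8q^{9t^2}\varepsilon$.
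Together with Lemma~\ref{lem:variance}, this gives
\[
	\tfrac12\mu(1-\mu)\leq\mu(1-\mu)-\Var d=\E\,d(1-d)\leq2q^{9t^2}\varepsilon.
\]
Hence $1-\mu\leq4q^{-5t^2}\delta\leq\delta/8$.

\emph{Step 2: The density $\mu$ equals $1$.}
Otherwise, $\cF(I,J)\setminus\cF$ is a non-empty set of degree at most $t$ inside $\cF(I,J)$.
By Corollary~\ref{cor:dense}, there are $I\leq I'\leq J'\leq J$ such that $\cF(I',J')$ has order at most $2t$ and $\cF$ has density at most $1-\delta$ on it.

We apply Lemma~\ref{lem:average}\ref{lem:average:b} to $h=\chi_\cF$ and $\cF(I',J')$, with $\eta=2\varepsilon$.
All the numbers $\bar h(A,B)$ are non-negative.
One of the positions of order $t$ is $(I,J)$, and $\bar h(I,J)\geq1-2(1-\mu)\geq1-\delta/4$.
Therefore
\[
	1-\delta\geq\bar h(I',J')\geq1-\frac\delta4-2q^{5t^2}\varepsilon>1-\delta,
\]
a contradiction.
\end{proof}

Next, we record what the size bound says about densities.

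\begin{lemma}\label{lem:densities}
Let $1\leq t\leq k\leq\frac n2$, and let $\cF$ satisfy \eqref{eq:small}.
Then the density of $\cF$ is at most $\frac18$ on each basic set of order $t-1$, and at most $\frac18q^{-(n-k)}$ on each basic set of smaller order.
\end{lemma}

\begin{proof}
Because of $n\geq2k$, a basic set of order $s$ has size at least $\qb{n-s}{k-s}$.
Decreasing $s$ by one multiplies this number by at least $q^{n-k}$.
\end{proof}

To apply Theorem~\ref{thm:sparse}, the bound $\frac18$ has to be improved to $\varepsilon$.
This is where the gap in degree one enters.

\begin{lemma}\label{lem:large}
Let $m=(2c+14)t^2+15$.
The conclusion of Theorem~\ref{thm:main} holds whenever $m+t\leq k\leq\frac n2$ and $n-k\geq(m+t)^2+m$.
\end{lemma}

\begin{proof}
Let $\mu\leq\frac18$ be the density of $\cF$ on a basic set of order $t-1$.
Inside this set, choose a random basic set $\cB$ of shape $(m,m)$, and let $d$ be the density of $\cF$ on $\cB$.

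By Lemmas~\ref{lem:densities}, \ref{lem:orbits} and~\ref{lem:local}, the set $\cF\cap\cB$ has degree at most $1$ in $\cB$, except with probability at most $q^{(m+t)^2-(n-k)}\leq q^{-m}$.
By Lemma~\ref{lem:variance}, $\Var d\leq\frac12q^{-m}$.
Since $\frac{13}{100}-\frac18=\frac1{200}$, Chebyshev's inequality gives $d\leq\frac{13}{100}$, except with probability at most $20000\,q^{-m}$.
If neither exception occurs, then $d\leq2q^{-m}$ by Lemma~\ref{lem:one}.
Thus
\[
	\mu=\E d\leq20003\,q^{-m}\leq q^{15-m}=q^{-(2c+14)t^2}.
\]
By Lemma~\ref{lem:densities}, the same bound holds on the basic sets of smaller order.
So Theorem~\ref{thm:sparse} applies.
\end{proof}

\section{Blocks of small dimension}\label{sec:smallk}
For small $k$, the assumption of Theorem~\ref{thm:sparse} may fail.
Indeed, for a $(t-1)$-subspace $A$ and a hyperplane $H\geq A$, the set $\cF(A,H)$ has density about $q^{-(k-t+1)}$ on the pencil of $A$.
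We will therefore recover these hyperplanes first.
For that, we use the Fourier argument known from linearity testing \cite{BCHKS}.

\begin{lemma}\label{lem:smallk}
There is an absolute constant $C_1$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $1\leq t<k$ and $n-k\geq2C_1k^3$.
\end{lemma}

\begin{proof}
Let $C_1$ be a positive integer and $b=C_1k^2$, so that $n-k\geq(k+1)b$.
We call a quantity \emph{negligible} if its absolute value is at most $q^{O(k^2)-b}$, where the implied constant is absolute and does not depend on $C_1$.
We write $x\approx y$ if $x-y$ is negligible.
At the end, $C_1$ is chosen large compared to the finitely many implied constants.
Let $f=\chi_\cF$.
By Lemma~\ref{lem:orbits}, each orbit occurring below makes up at least half of the pencil of its position.

\emph{Step 1: For each $(t-1)$-subspace $A$ there is a set $\cN_A$, either empty or of the form $\cF(A,H_A)$ with a hyperplane $H_A$, such that $f=\chi_{\cN_A}$ on all but a negligible fraction of $\cF(A,V)$.}

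Let $W=V/A$, $\kappa=k-t+1\geq2$ and $\pi=q^{-\kappa}$.
We read the restriction of $f$ to $\cF(A,V)$ as a function $g$ on the $\kappa$-subspaces of $W$.
Its mean is at most $\frac18$.

Let $Y$ be a random $(\kappa+b)$-subspace of $W$.
By Lemmas~\ref{lem:densities} and~\ref{lem:local}, $g$ has degree at most $1$ inside $Y$, except with probability at most $q^{kb-(n-k)}\leq q^{-b}$.
By Lemma~\ref{lem:variance}, its mean inside $Y$ is at most $\frac{13}{100}$, except with negligible probability.
In all other cases, Lemma~\ref{lem:one} applies.
A $1$-pencil of $Y$ has density at most $q^{-b}$.
So up to a negligible fraction of the $\kappa$-subspaces of $Y$, the function $g$ is then either zero or the characteristic function of a dual $1$-pencil of $Y$.
Let $\rho$ be the probability of the second alternative.

For $x\in W^\kappa$, let $\Gamma(x)=g(\langle x\rangle)$ if $x$ is linearly independent, and $\Gamma(x)=0$ otherwise.
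Up to negligible total variation distance, a random pair $x,y\in W^\kappa$ can be obtained by choosing first $Y$ and then $x,y\in Y^\kappa$.
Hence $\alpha=\E\Gamma$ satisfies
\[
	\alpha\approx\rho\pi,\qquad
	\alpha^2=\E\,\Gamma(x)\Gamma(y)\approx\rho\pi^2,\qquad
	\E\,\Gamma(x)\Gamma(y)\Gamma(x+y)\approx\rho\pi^2.
\]
The first two relations give $\rho\approx0$ or $\rho\approx1$.
For $\rho\approx0$, we take $\cN_A=\emptyset$.

Now let $\rho\approx1$, so $\alpha\approx\pi$.
For $\xi\in(W^*)^\kappa$, write $\xi(x)=\sum_\ell\xi_\ell(x_\ell)$ and $\hat\Gamma(\xi)=\E\,\Gamma(x)\psi(\xi(x))$.
These numbers are real, as $\Gamma(-x)=\Gamma(x)$, and they are at most $\alpha$.
We have
\[
	\sum_{\xi\neq0}\hat\Gamma(\xi)^2=\alpha-\alpha^2\geq\frac\pi2
\]
and
\[
	\sum_{\xi\neq0}\hat\Gamma(\xi)^2\big(\alpha-\hat\Gamma(\xi)\big)=\alpha^2-\E\,\Gamma(x)\Gamma(y)\Gamma(x+y)\approx0.
\]
So $\hat\Gamma(\xi)\approx\alpha$ for some $\xi\neq0$, say with $\xi_1\neq0$.
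In other words, $\psi(\xi(x))$ has mean $\approx1$ on the support of $\Gamma$.

This support is invariant under the maps $x_1\mapsto x_1+\lambda x_2$.
Averaging over $\lambda\in\F_q$ shows that $\xi_1(x_2)=0$ on all but a negligible fraction of it.
If a $\kappa$-subspace is not contained in $\ker\xi_1$, then at least half of its ordered bases have $\xi_1(x_2)\neq0$.
Hence all but a negligible fraction of the support of $g$ lies in the dual pencil of $\ker\xi_1$.
Both sets have density $\approx\pi$, so we may define $H_A$ by $H_A/A=\ker\xi_1$.

\smallskip
For a subspace $S$ of dimension at most $k$, we put
\[
	h_S=f-\sum_{A\leq S,\ \dim A=t-1}\chi_{\cN_A}.
\]
This function is integer valued, has degree at most $t$, and is bounded by $q^{k^2}$ in absolute value.
For $K\in\qb Vk$ we have $h_S(K)=h_{S\cap K}(K)$.
By Step~1 and Lemma~\ref{lem:densities}, the support of $h_S$ therefore has negligible density on each orbit of $G(S,V)$ whose position has order less than $t$.

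\emph{Step 2: For each $t$-subspace $T$ there is an integer $e_T\geq0$ such that $h_T=e_T$ on all but a negligible fraction of $\cF(T,V)$.}

By Lemma~\ref{lem:local}, $h_T$ is constant on a random basic set of shape $(k-t,k)$ inside $\cF(T,V)$, except with negligible probability.
By Lemma~\ref{lem:variance} and the law of total variance, the variance of $h_T$ on $\cF(T,V)$ is negligible.
So the integer $e_T$ nearest to its mean has the stated property, apart from the sign.

Assume $e_T<0$, and consider $N=f-h_T=\sum_{A\leq T}\chi_{\cN_A}$ as a random variable on $\cF(T,V)$.
Except with negligible probability, $N\in\{-e_T,1-e_T\}$.
Up to negligible errors, this gives $\E N\geq1$ and $\Var N\leq\frac14$.

On the other hand, $N$ is a sum of at most $q^t$ indicators of events $K\leq H$, where $H\geq T$ is a hyperplane.
Each of these events has probability $\frac{[n-k]}{[n-t]}\leq\frac12$.
The covariance of two of them is positive if the hyperplanes coincide.
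Otherwise, it is
\[
	\frac{[n-k]}{[n-t]}\left(\frac{[n-k-1]}{[n-t-1]}-\frac{[n-k]}{[n-t]}\right)\approx0.
\]
So up to negligible errors, $\Var N\geq\frac12\E N\geq\frac12$.
This is a contradiction.

\emph{Step 3: An exact formula for $f$.}

Let $K\in\qb Vk$ be arbitrary.
We apply Lemma~\ref{lem:average}\ref{lem:average:b} to $h_K$ and the basic set $\cF(K,V)=\{K\}$.
The means of $h_K$ at the positions of order less than $t$ are negligible.
At a position $(T,V)$ of order $t$, the function $h_K$ agrees with $h_T$, so its mean is $\approx e_T$.
Thus $h_K(K)\approx\sum_{T\leq K}e_T$.
Both sides are integers, so they are equal.
As this holds for every $K$, we get
\[
	f=\sum_{\dim A=t-1}\chi_{\cN_A}+\sum_{\dim T=t}e_T\,\chi_{\cF(T,V)}.
\]
The right hand side is a combination of basic sets of order $t$ with non-negative integer coefficients.
Since $f$ is Boolean, it describes a disjoint union.
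\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=t$, each single block is a $t$-pencil, and there is nothing to show.
Let $m=O(t^2)$ be as in Lemma~\ref{lem:large}.
Because of $n-k\geq\frac n2$, there is an absolute constant $C$ such that $n\geq Ct^6$ implies
\[
	n-k\geq\max\big((m+t)^2+m,\ 2C_1(m+t)^3\big).
\]
Now Lemma~\ref{lem:large} covers $k\geq m+t$, and Lemma~\ref{lem:smallk} covers $t<k<m+t$.
\end{proof}

\section{A consequence and two examples}\label{sec:examples}
For $t\geq2$, Theorem~\ref{thm:main} removes the dependence on $q$ from the classification of the smallest sets in \cite[Th.~1.8]{FI26}.

\begin{corollary}
Let $t\geq2$, $2t\leq k\leq\frac n2$ and $n\geq Ct^6$.
A non-empty set of degree at most $t$ and size less than $\qb{n-t}{k-t+1}$ is a $t$-pencil, a dual $t$-pencil, or the disjoint union of one of each.
\end{corollary}

\begin{proof}
We have $\qb{n-t}{k-t+1}\leq q^{-(k-t+1)}\qb{n-t+1}{k-t+1}$ and $k-t+1\geq3$, so Theorem~\ref{thm:main} applies.
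A basic set of order $t$ with $I\neq0$ and $J\neq V$ has size at least $\qb{n-t}{k-t+1}$ and cannot occur.
By $2t\leq k\leq n-k$, any two $t$-pencils intersect, and so do any two dual $t$-pencils.
\end{proof}

Beyond this size, the number of basic sets in Theorem~\ref{thm:main} is not bounded in terms of $t$.

\begin{example}
Equip $V$ with an alternating form, and let $L$ be a hyperbolic line.
The $q+1$ basic sets $\cF(P,P^\perp)$, where $P$ is a point of $L$, are pairwise disjoint and have order $2$.
Their union has size at most $(q+1)q^{1-k}\qb{n-1}{k-1}$.
For $k\geq6$ and every $q$, it satisfies \eqref{eq:small} with $t=2$.
For unions of point-hyperplane flags in general, see \cite{FI26}.
\end{example}

Finally, we show that the size bound has the right order of magnitude.

\begin{example}\label{ex:sharp}
Let $1\leq t<k\leq\frac n2$, and let $A\leq T$ have dimensions $t-1$ and $t$.
The set $\cF=\cF(A,V)\setminus\cF(T,V)$ has degree $t$ and size less than $\qb{n-t+1}{k-t+1}$.
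Its density on $\cF(A,V)$ is at least $\frac34$.

A basic set of order $t$ contained in $\cF$ is a $1$-pencil or a dual $1$-pencil of $V/A$.
Each of these has density at most $\frac14$ on $\cF(A,V)$, and a disjoint union contains at most one of either kind.
So $\cF$ is not such a union, and the factor $\frac18$ in \eqref{eq:small} cannot be replaced by $1$.
\end{example}

\end{document}
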